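\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Out of equilibrium correlations in the Bose-Hubbard model\\ for all times and all system sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations after a quench in the Bose-Hubbard model can be calculated exactly only on small lattices or for short times. A neural network trained on exact diagonalization was recently found to correct a strong coupling effective theory on lattices up to about twice the training length, over a fixed time interval [A. Mokhtari-Jazi and M. P. Kennett, arXiv:2409.18225]. We prove that at strong coupling the restrictions on size and on time can both be removed. We consider any dimension, any integer filling, and any monotone ramp of the hopping to $J_f$, starting from the Mott state. A linear equation for one doublon-holon pair then gives the single-particle density matrix on every time window, however late, and on every sufficiently large lattice. The correlations are of order $\lambda=J_f/U$. At fixed displacement, the root-mean-square error over $\lambda^{-2/3}$ hopping times is $O(\lambda^{4/3})$, with an extra logarithm in two dimensions. The error in time averages is $O(\lambda^2)$. It follows that one finite lattice reproduces all larger ones, in mean square, at all times. The proof uses no occupation cutoff and no assumption about the many-body spectrum.
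\end{abstract}

\maketitle

\section{Introduction}

Quenches of cold atoms in optical lattices probe interacting quantum systems in a regime where few calculations can be checked. The standard example is the Bose-Hubbard model (BHM) \cite{Fisher,Jaksch}, in which the spreading of correlations out of a Mott insulator has been observed in one and two dimensions \cite{Cheneau,Takasu}.

Numerical approaches to this problem include exact diagonalization (ED) and matrix product states \cite{Kollath}, variational Monte Carlo \cite{Carleo}, and two-dimensional tensor networks \cite{Kaneko}. Larger sizes and longer times are accessible to effective theories, such as doublon-holon theories \cite{Barmettler,Yanay}, expansions in the inverse coordination number \cite{Navez,Queisser,Krutitsky}, and the two-particle irreducible strong coupling approach \cite{FitzA,FitzB}. These theories come without bounds on their long-time error. As Ref.~\cite{Barmettler} points out, even a small error in a dispersion relation is multiplied by an unbounded time.

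Mokhtari-Jazi and Kennett \cite{MJK} trained a U-Net to map the output of an effective theory onto ED data. Their main result is numerical evidence that the learned correction transfers to lattices of about twice the training length, in one and two dimensions. The network covers the interval $0<Ut<40$, and it has no error guarantee.

Existing rigorous results do not extend such a transfer to long times. Finite-size bounds \cite{Wang} and cluster algorithms \cite{Wild,McDonough} need clusters that grow with $t$. For bosons, Lieb-Robinson bounds \cite{Yin,KVS,Elgart} require a linear size of order $t^d$ in $d$ dimensions, up to logarithms. Prethermalization theorems \cite{Abanin,Gallone} assume bounded local terms and provide approximately conserved quantities, but do not show that correlations relax. General equilibration theorems \cite{Reimann,Short} need information about energy gaps, and their time scales grow with the system. Relaxation of the Mott state in a size-independent time has been proved for $U=0$ \cite{Cramer}, with extensions to other non-interacting systems \cite{Gluza}.

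Here we obtain an error bound for the interacting model that depends on neither the time nor the system size. We show that the single-particle density matrix follows a simple pair theory, relaxes to a plateau, and stays near it in mean square on every later time window. The pair theory and its plateau are known at a formal level \cite{Barmettler,Queisser,Yanay}. Our contribution is the proof that they remain accurate at all times, including times when the excitations have collided many times. The result is asymptotic in small $J_f/U$. It goes beyond Ref.~\cite{MJK} in size, time, dimension and error control, but it does not cover the intermediate couplings studied there.

Section~\ref{sec:model} defines the model and the effective theory. Section~\ref{sec:method} develops the estimates, Sec.~\ref{sec:results} states and proves the main theorem, and Sec.~\ref{sec:disc} discusses its scope.

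\section{The pair approach to the Bose-Hubbard model}
\label{sec:model}

We place $\bar nN_s$ bosons on a periodic cubic lattice with $N_s=L^d$ sites, where $L\ge3$ and $\bar n\ge1$ is an integer. Up to a constant, the Hamiltonian is
\begin{equation}
H(t)=-J(t)K+UD,\qquad K=\sum_{\langle x,y\rangle}k_{xy},\qquad D=\frac12\sum_xq_x^2 ,
\end{equation}
where $k_{xy}=a_x^\dagger a_y+a_y^\dagger a_x$, $q_x=n_x-\bar n$, $U>0$ and $\hbar=1$. At $t=0$ the state $\psi(t)$ is the Fock state $\Omega$ with $\bar n$ bosons on every site. The hopping is any continuously differentiable, nondecreasing function with $0<J(t)\le J_f$. This includes smooth ramps of any duration and the sudden quench $J(t)=J_f$. The state is invariant under all lattice symmetries at all times.

We study the single-particle density matrix and the momentum distribution,
\begin{equation}
\rho_1(r,t)=\av{a_0^\dagger a_r},\qquad n_k(t)=\sum_re^{-ik\cdot r}\rho_1(r,t).
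\end{equation}
Displacements are chosen with $|r_j|\le L/2$, and $e$ denotes any of the $2d$ unit vectors. Since $\rho_1(0,t)=\bar n$, we take $r\neq0$. We use the abbreviations
\begin{equation}
\lambda=J_f/U,\qquad g=\sqrt{\bar n(\bar n+1)},\qquad v=2\bar n+1 .
\end{equation}
The positive constants $C$, $c$, $C_0$ and $\lambda_0$ depend only on $d$ and $\bar n$, and $C$ and $c$ may change from line to line. We assume $\lambda\le\lambda_0$ throughout, with $\lambda_0$ sufficiently small.

Let $\ket j_x$ be the state with $q_x=j$. A site with $q_x\ne0$ is called a defect. The operators that remove a doublon and a holon, and the pair amplitude, are
\begin{equation}
p_x=\ket0\bra1_x,\qquad h_x=\ket0\bra{-1}_x,\qquad \varphi(r,t)=\av{p_0h_r}.
\end{equation}
Note that $p_0h_0=0$, so $\varphi(0,t)=0$.

Let $A_0$ be the adjacency matrix of the lattice, and let $A$ be its restriction to $r\ne0$. Let $\delta_1(r)$ be $1$ on the unit vectors and $0$ elsewhere. The effective theory (ET) is
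\begin{equation}
i\partial_tu_{\rm ET}=(U-vJA)u_{\rm ET}-gJ\delta_1,\qquad u_{\rm ET}|_{t=0}=0,\qquad \rho_{\rm ET}=2g\re u_{\rm ET}.
\label{eq:ET}
\end{equation}
It describes the relative motion of a hard-core pair that is created on neighbouring sites, and it has only $N_s-1$ unknowns. To leading order in $\lambda$, its solution oscillates about the plateau
\begin{equation}
\rho_*(r,t)=2g^2\,\frac{J(t)}U\,\delta_1(r).
\end{equation}

We measure time by $\theta(t)=v\int_0^tJ(t')\,dt'$. A \emph{window of length $\tau$} is an interval $I=[t_0,t_1]$ with $t_0\ge0$ and $\theta(t_1)-\theta(t_0)=\tau$. For a function of time we set
\begin{equation}
\rms_I[f]=\left(\frac1\tau\int_I|f|^2\,d\theta\right)^{1/2}.
\end{equation}
For constant hopping this is the ordinary root mean square over a time $\tau/(vJ_f)$.

\section{Error control for out-of-equilibrium dynamics of the Bose-Hubbard model}
\label{sec:method}

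Energy balance keeps the density of defects of order $\lambda^2$ forever. We use this to show that a slightly modified pair amplitude obeys Eq.~(\ref{eq:ET}) with a residual of order $J\lambda^2$ at all times. Integrating the residual from $t=0$ would give an error that grows with $t$, so we restart the equation at the beginning of each window. The data at that time are unknown, but the defect density bounds their norm. A wave of bounded norm cannot stay at one displacement for long, which makes its mean square over the window small.

\subsection{Method}

For a set $X$ of sites, write $n_X=\sum_{x\in X}n_x$. Let $P$ project on $q_x=0$ for all $x\in X$, and let $Q=1-P$. We call $Z$ \emph{local} if it acts on a set $X$ of at most $C$ sites and if $Z(1+n_X)^{-1}$ and $Z^\dagger(1+n_X)^{-1}$ have norm at most $C$. Every operator to which we apply this term is a finite sum of products of matrix units $\ket i\bra j_x$ and at most two factors $a$ or $a^\dagger$, and is therefore local.

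\begin{lemma}\label{lem:density}
At all times $\av{q_0^2}\le C\lambda^2$. Every local $Z$ satisfies $\|Z\psi\|\le C$, and
\begin{align}
ZP=0&\ \Longrightarrow\ \|Z\psi\|\le C\lambda,\label{eq:kill}\\
PZP=0&\ \Longrightarrow\ |\av Z|\le C\lambda,\label{eq:one}\\
PZ=ZP=0&\ \Longrightarrow\ |\av Z|\le C\lambda^2.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Put $\nu(t)=\av{q_0^2}$. In the occupation basis,
\[
(1+n_X)^2\le C\Big(1+\sum_{x\in X}q_x^2\Big),\qquad (1+n_X)^2Q\le C\sum_{x\in X}q_x^2 .
\]
Translation invariance gives $\|Z\psi\|^2\le C(1+\nu)$ and $\|ZQ\psi\|^2+\|Q\psi\|^2\le C\nu$. If $Z=QZQ$, then $|\av Z|\le C\nu$. If $PZP=0$, then $Z=PZQ+QZ$, and so $|\av Z|\le C(\sqrt\nu+\nu)$. It remains to bound $\nu$.

The last inequality applies to $k_{xy}$, and hence to $\kappa=\av K/N_s$. Since $\av H=0$ at $t=0$ and $d\av H/dt=-\dot J\av K$,
\begin{equation}
\frac U2\,\nu(t)=J(t)\kappa(t)-\int_0^t\dot J(t')\kappa(t')\,dt' .
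\label{eq:energy}
\end{equation}
Let $\nu_m$ be the maximum of $\nu$ on $[0,t]$. Because $J$ is monotone, Eq.~(\ref{eq:energy}) gives $\nu_m\le C\lambda(\sqrt{\nu_m}+\nu_m)$. For $C\lambda\le1/2$ this implies $\nu_m\le4C^2\lambda^2$.
\end{proof}

We next need a norm on functions of $r$ that is preserved by free propagation. Extend a function $f$ of $r\ne0$ by $f(0)=0$, put $\hat f(k)=\sum_re^{-ik\cdot r}f(r)$, and define the Wiener norm
\begin{equation}
\|f\|_W=\frac1{N_s}\sum_k|\hat f(k)| .
\end{equation}
It is related to the $\ell^p$ norms by $\|f\|_\infty\le\|f\|_W\le\|f\|_2\le\|f\|_1$, and it is unchanged by reflection and by complex conjugation. If a function on the whole lattice is set to zero at the origin, the average of $|\hat f|$ at most doubles. In particular $\|Af\|_W\le4d\|f\|_W$. We write $f=O_W(\epsilon)$ when $\|f\|_W\le C\epsilon$.

\begin{lemma}\label{lem:wiener}
Let $Y_x$ and $Z_x$ be the translates of two local operators, and let $f(r)=\av{Y_0Z_r}$. Then $\|f\|_W\le2\|Y_0^\dagger\psi\|\,\|Z_0\psi\|$. Thus $f=O_W(\lambda)$ if $Z_0$ annihilates the Mott state on its support, and $f=O_W(\lambda^2)$ if $Y_0^\dagger$ does so as well. The same holds for $\av{Y_rZ_0}$.
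\end{lemma}

\begin{proof}
Define $\sigma_Z(k)=N_s^{-1}\|\sum_xe^{-ik\cdot x}Z_x\psi\|^2$. Its average over $k$ is $\|Z_0\psi\|^2$. Translation invariance and the Cauchy-Schwarz inequality give
\begin{equation}
\Big|\sum_re^{-ik\cdot r}\av{Y_0Z_r}\Big|
=\frac1{N_s}\Big|\Big\langle\sum_xe^{-ik\cdot x}Y_x^\dagger\psi,\ \sum_ye^{-ik\cdot y}Z_y\psi\Big\rangle\Big|
\le\sqrt{\sigma_{Y^\dagger}(k)\,\sigma_Z(k)},
\label{eq:CS}
\end{equation}
where the sum includes $r=0$. We average over $k$, apply Cauchy-Schwarz again, and remove the origin. The remaining statements follow from Eq.~(\ref{eq:kill}) and from $\av{Y_rZ_0}=f(-r)$.
\end{proof}

\begin{lemma}\label{lem:split}
At all times
\begin{equation}
\rho_1=2g\re\varphi+O_W(\lambda^2).
\label{eq:rhophi}
\end{equation}
Moreover $\varphi=\varphi_2+\varphi_W$, with $\|\varphi_2\|_2\le C\lambda$ and $\|\varphi_W\|_W\le C\lambda^2$.
\end{lemma}

\begin{proof}
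On a single site $a=\sqrt{\bar n}\,h^\dagger+B$, where $B=aQ=\sqrt{\bar n+1}\,p+b$ and $b=QaQ$. For $r\ne0$,
\[
a_0^\dagger a_r=g\,(p_rh_0+h_r^\dagger p_0^\dagger)+\bar n\,h_r^\dagger h_0+B_0^\dagger B_r+\sqrt{\bar n}\,(b_rh_0+h_r^\dagger b_0^\dagger).
\]
By inversion symmetry the first term has expectation $2g\re\varphi(r)$. The operators $h$, $B$, $b$ and $b^\dagger$ all annihilate $\ket0$, so the other terms are $O_W(\lambda^2)$ by Lemma~\ref{lem:wiener}.

For the second claim, $[p_x,p_y^\dagger]=\delta_{xy}(\ket0\bra0-\ket1\bra1)_x$ implies $\sigma_{p^\dagger}(k)\le1+\sigma_p(-k)$. Equation~(\ref{eq:CS}) then gives
\[
|\hat\varphi(k)|\le\sqrt{\sigma_h(k)}+\sqrt{\sigma_p(-k)\,\sigma_h(k)} .
\]
Split $\hat\varphi$ into two parts bounded by these two terms. The first part has $\ell^2$ norm at most $\|h_0\psi\|\le C\lambda$. The modulus of the second has average at most $\|p_0\psi\|\|h_0\psi\|\le C\lambda^2$. Their values at $r=0$ cancel and can be removed.
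\end{proof}

\subsection{Equation of motion}

\begin{lemma}\label{lem:eom}
There is a function $u=\varphi+O_W(\lambda^2)$, vanishing at $t=0$, such that at all times
\begin{equation}
i\partial_tu=(U-vJA)u-gJ\delta_1+S,\qquad \|S(t)\|_W\le C\lambda^2J(t)+C\lambda\,\dot J(t)/U .
\label{eq:eom}
\end{equation}
\end{lemma}

\begin{proof}
We have $i\partial_t\varphi=\av{[p_0h_r,H]}$ and $[p_0h_r,D]=p_0h_r$, so the task is to evaluate $\av{[p_0h_r,K]}$.

\emph{One bond.} In the basis $\ket{q_x,q_y}$,
\begin{equation}
\begin{aligned}
k_{xy}\ket{0,0}&=g\ket{1,-1}+g\ket{-1,1},&
k_{xy}\ket{1,0}&=(\bar n+1)\ket{0,1}+\alpha_+\ket{2,-1},\\
k_{xy}\ket{1,-1}&=g\ket{0,0}+\beta\ket{2,-2},&
k_{xy}\ket{-1,0}&=\bar n\ket{0,-1}+\alpha_-\ket{-2,1}.
\end{aligned}
\label{eq:table}
\end{equation}
Here $\alpha_+^2=\bar n(\bar n+2)$, $\alpha_-^2=\bar n^2-1$ and $\beta^2=(\bar n+2)(\bar n-1)$. Terms containing $\ket{-2}$ are absent when $\bar n=1$. Put $T^+_{xy}=\alpha_+\ket0\bra2_x\,h_y$ and $T^-_{xy}=\alpha_-\ket0\bra{-2}_x\,p_y$, and define $R^\pm_{xy}$ by
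\begin{equation}
[p_x,k_{xy}]=(\bar n+1)p_y+T^+_{xy}+R^+_{xy},\qquad
[h_x,k_{xy}]=\bar n\,h_y+T^-_{xy}+R^-_{xy}.
\label{eq:bond}
\end{equation}
Applying $\bra{0,0}$ and using Eq.~(\ref{eq:table}) shows that $\bra{0,0}R^\pm_{xy}=0$. Hence $(R^\pm_{xy})^\dagger$ annihilates the Mott state.

\emph{The pair.} Insert Eq.~(\ref{eq:bond}) into
\[
[p_0h_r,K]=\sum_e[p_0,k_{0,e}]\,h_r+\sum_ep_0\,[h_r,k_{r,r+e}] .
\]
The first terms in Eq.~(\ref{eq:bond}) contribute $v(A\varphi)(r)$. The second terms contribute $\chi_3(r)=\av{E_3(r)}$, where
\[
E_3(r)=\sum_e\big(T^+_{0,e}h_r+p_0T^-_{r,r+e}\big).
\]
By Lemma~\ref{lem:wiener}, $\av{R^+_{0,e}h_r}$ and $\av{R^-_{r,r+e}p_0}$ are $O_W(\lambda^2)$. What is left is the commutator $[p_0,R^-_{r,r+e}]$, which for $r\ne0$ vanishes unless $r+e=0$.

In that case let $Z=[p_0,R^-_{r,0}]$. In the basis $\ket{q_0,q_r}$, Eq.~(\ref{eq:table}) gives
\[
\bra{0,0}Z=\bra{1,0}R^-_{r,0}=\bra{1,-1}k_{0r}=g\bra{0,0}+\beta\bra{2,-2},\qquad
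Z\ket{0,0}=p_0h_rk_{0r}\ket{0,0}=g\ket{0,0}.
\]
Set $E_4(r)=\beta\,\delta_1(r)\ket{0,0}\bra{2,-2}$ and $\chi_4=\av{E_4}$. Then Eq.~(\ref{eq:two}) applies to $Z-g-E_4$. Only $2d$ values of $r$ are involved, so
\begin{equation}
i\partial_t\varphi=(U-vJA)\varphi-gJ\delta_1-J(\chi_3+\chi_4)+J\,O_W(\lambda^2).
\label{eq:phi}
\end{equation}

\emph{Non-resonant terms.} For $m=3,4$ we have $[E_m,D]=mE_m$. We claim that
\begin{equation}
\chi_m=O_W(\lambda),\qquad i\partial_t\chi_m=mU\chi_m+J\,O_W(\lambda).
\label{eq:chi}
\end{equation}
The vector $K\Omega$ has $D=1$, while $E_m$ lowers $D$ by $m>1$. Therefore $[E_m,K]$ has zero expectation in $\Omega$, and the same holds for each term of $E_m$ separately. For $m=4$ the claim now follows from Eq.~(\ref{eq:one}).

Each term of $E_3$ has the form $Y_0Z_r$, where both factors annihilate the Mott state. Its expectation is $O_W(\lambda)$ by Lemma~\ref{lem:wiener}. Furthermore,
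\[
[Y_0Z_r,K]=[Y_0,K]Z_r+[Z_r,K]Y_0+[Y_0,[Z_r,K]] .
\]
The first two terms have expectation $O_W(\lambda)$ by Lemma~\ref{lem:wiener}, and they annihilate $\Omega$. The third term therefore has zero expectation in $\Omega$. It is local, and nonzero for at most $C$ values of $r$, so Eq.~(\ref{eq:one}) makes its expectation $O_W(\lambda)$. This proves Eq.~(\ref{eq:chi}).

We remove $\chi_3$ and $\chi_4$ by a step of Schrieffer-Wolff type \cite{SW}, setting
\[
u=\varphi+\frac JU\Big(\frac{\chi_3}2+\frac{\chi_4}3\Big).
\]
In $i\partial_tu-Uu$ the coefficient of $J\chi_m$ is $-1+(m-1)/(m-1)=0$. The remainders in Eqs.~(\ref{eq:phi}) and (\ref{eq:chi}), and the term $vJA(u-\varphi)$, contribute $J\,O_W(\lambda^2)$. Differentiating the prefactor $J/U$ contributes $(\dot J/U)\,O_W(\lambda)$.
\end{proof}

\subsection{Propagation of errors}

Let $G(r;z)=\bra r(-A_0-z)^{-1}\ket0$ be the lattice Green's function, where $\ket r$ now denotes a position. For $\im z>0$ the resolvent of $-A$ is
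\begin{equation}
G^A(r,r';z)=G(r-r';z)-\frac{G(r;z)\,G(-r';z)}{G(0;z)} .
\label{eq:GA}
\end{equation}
Indeed, this expression vanishes at $r=0$ and solves the resolvent equation elsewhere. For given $r\ne0$ and $\tau\ge2$, set $\eta=1/\tau$ and
\begin{equation}
M=\sup_{\im z=\eta}\left|\frac{G(r;z)}{G(0;z)}\right|,\qquad
\Gamma=\sup_{\im z=\eta}|G^A(r,r;z)| .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $I=[t_0,t_1]$ be a window of length $\tau$. Suppose that $i\partial_tw=(U-vJA)w+S_2+S_W$ on $I$, and that $w(t_0)=w_2+w_W$. Put
\[
b_2=\|w_2\|_2+\int_I\|S_2\|_2\,dt,\qquad b_W=\|w_W\|_W+\int_I\|S_W\|_W\,dt .
\]
Then
\begin{equation}
\rms_I[w(r)]\le C\sqrt{\Gamma/\tau}\;b_2+C(1+M)\,b_W .
\end{equation}
\end{lemma}

\begin{proof}
Remove the phase $e^{-iUt}$ and use $s=\theta(t)-\theta(t_0)$ as the time. The generator becomes $-A$, and the integrated norms of the sources do not change. Set the sources to zero for $s>\tau$. By linearity we can treat the two kinds of data separately.

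The bound for $\ell^2$ data is the standard local smoothing estimate \cite{Kato,Last}. Expand $w_2=\sum_jc_j\phi_j$ in orthonormal eigenvectors of $-A$, with eigenvalues $\varepsilon_j$. We use $|c_j\phi_j(r)c_l\phi_l(r)|\le\frac12(|c_l\phi_j(r)|^2+|c_j\phi_l(r)|^2)$ to obtain
\[
\int_{-\infty}^\infty e^{-\eta|s|}\,|(e^{isA}w_2)(r)|^2ds
\le\sum_{l}|c_l|^2\sum_j\frac{2\eta\,|\phi_j(r)|^2}{\eta^2+(\varepsilon_j-\varepsilon_l)^2}
\le2\Gamma\|w_2\|_2^2 .
\]
The last step holds because the inner sum equals $2\im G^A(r,r;\varepsilon_l+i\eta)$. The weight $e^{-\eta s}$ is at least $e^{-1}$ on $[0,\tau]$. Duhamel's formula and Minkowski's inequality extend the bound to $S_2$.

For the other data, let $F$ solve $i\partial_sF=-A_0F+S_W$ on the whole lattice, with $F=w_W$ at $s=0$. Free propagation multiplies $\hat F(k)$ by a phase, so $|F(x,s)|\le b_W$ for all $x$ and $s$. Denote the transform $\int_0^\infty e^{izs}(\cdot)\,ds$ by a tilde. Equation~(\ref{eq:GA}) gives
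\[
\tilde w(r;z)=\tilde F(r;z)-\frac{G(r;z)}{G(0;z)}\,\tilde F(0;z).
\]
Plancherel's theorem on the line $\im z=\eta$ then yields
\[
\int_0^\infty e^{-2\eta s}|w(r,s)|^2ds\le\frac{(1+M)^2b_W^2}{2\eta}.
\]
Restricting the integral to $[0,\tau]$ completes the proof.
\end{proof}

\section{Results for all times and system sizes}
\label{sec:results}

The dimension enters through the factor
\begin{equation}
\gamma=\begin{cases}\min(|r|^{1/2},\tau^{1/4}),&d=1,\\ \ln\tau,&d=2,\\ 1,&d\ge3.\end{cases}
\end{equation}

\begin{theorem}
Fix $d\ge1$ and $\bar n\ge1$. For every ramp as in Sec.~\ref{sec:model} with $\lambda\le\lambda_0$, the following hold.

(i) Let $\tau\ge2$, $L\ge C_0\tau\ln\tau$ and $r\ne0$. On every window $I$ of length $\tau$, however late,
\begin{equation}
\rms_I[\rho_1(r)-\rho_{\rm ET}(r)]+\rms_I[\rho_1(r)-\rho_*(r)]\le C\gamma\left(\frac\lambda{\sqrt\tau}+\lambda^2\tau\right).
\label{eq:main}
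\end{equation}
For $\tau=\lambda^{-2/3}$ the right side is $2C\gamma\lambda^{4/3}$.

(ii) Under the same conditions, the window that starts at $t=0$ satisfies
\begin{equation}
\rms_I[\rho_1(r)-\rho_{\rm ET}(r)]\le C\gamma\lambda^2\tau .
\label{eq:first}
\end{equation}
This also holds on any later window $[t_0,t_1]$ if the ET is restarted from the exact amplitude $\varphi(t_0)$.

(iii) Let $L\ge3$, and let $[\,\cdot\,]_T$ be the average over any time interval of duration $T\ge1/J_f$. Then
\begin{equation}
\frac1{N_s}\sum_k\Big|[n_k]_T-\bar n-4g^2\frac{[J]_T}U\sum_{j=1}^d\cos k_j\Big|\le C\lambda^2 .
\label{eq:avg}
\end{equation}
In particular, $|[\rho_1(r)-\rho_*(r)]_T|\le C\lambda^2$ for every $r\ne0$.
\end{theorem}

\begin{proof}
We use the one-body estimate
\begin{equation}
\sqrt\Gamma+1+M\le C\gamma\qquad\text{for }\tau\ge2,\quad L\ge C_0\tau\ln\tau .
\label{eq:green}
\end{equation}
It is proved for the infinite lattice in Secs.~\ref{sec:1d} and \ref{sec:2d}, and for finite $L$ in Appendix~\ref{app:finite}. Lemmas~\ref{lem:split} and \ref{lem:eom} give
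\begin{equation}
\rho_1=2g\re u+O_W(\lambda^2),\qquad \int_I\|S\|_W\,dt\le C\lambda^2\tau ,
\label{eq:two-facts}
\end{equation}
where the second bound uses $\int_IJ\,dt=\tau/v$ and $\int_I\dot J\,dt\le J_f$.

(i) Let $u_*=gJ(U-vJA)^{-1}\delta_1$ be the instantaneous stationary solution of Eq.~(\ref{eq:ET}). Its Neumann series converges in $\ell^1$ and gives
\begin{equation}
\|u_*-g(J/U)\delta_1\|_1\le C\lambda^2,\qquad \|\partial_tu_*\|_2\le C\dot J/U .
\label{eq:ustar}
\end{equation}
The difference $w=u-u_*$ satisfies the equation in Lemma~\ref{lem:smooth}, with $S_2=-i\partial_tu_*$ and $S_W=S$. At the start of the window we take $w_2=\varphi_2-u_*$ and $w_W=\varphi_W+u-\varphi$. By Lemma~\ref{lem:split}, $b_2\le C\lambda$ and $b_W\le C\lambda^2\tau$, whatever the value of $t_0$. Lemma~\ref{lem:smooth} and Eqs.~(\ref{eq:green})--(\ref{eq:ustar}) give the bound on $\rho_1-\rho_*$.

The difference $u_{\rm ET}-u_*$ satisfies the same equation with $S_W=0$. By unitarity, its $\ell^2$ norm never exceeds $\|u_*(0)\|_2+\int_0^\infty\|\partial_tu_*\|_2\,dt\le C\lambda$. Hence $\rho_{\rm ET}-\rho_*$ obeys the same bound. The triangle inequality gives Eq.~(\ref{eq:main}).

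(ii) Apply Lemma~\ref{lem:smooth} to $w=u-u_{\rm ET}$. At the start of the window $w=O_W(\lambda^2)$, so we can take $b_2=0$ and $b_W\le C\lambda^2\tau$.

(iii) Average Eq.~(\ref{eq:eom}) over the interval and divide by $U$. Since $u=O_W(\lambda)$ at all times,
\[
\big\|[u]_T-g([J]_T/U)\,\delta_1\big\|_W\le C\lambda^2+\frac{C\lambda}{UT}\le C\lambda^2 .
\]
With Eq.~(\ref{eq:two-facts}) this gives $\|[\rho_1-\rho_*]_T\|_W\le C\lambda^2$, which is Eq.~(\ref{eq:avg}).
\end{proof}

A window of length $\tau'\ge\tau$ is covered by at most $2\tau'/\tau$ windows of length $\tau$. Hence Eq.~(\ref{eq:main}) also holds on all longer windows, with an extra factor $\sqrt2$. Since $\rho_*$ does not depend on $L$, the theorem allows extrapolation in the system size. We write $\rho_1^{(L)}$ for the exact result at length $L$.

\begin{corollary}
Suppose that $\tau=\min\{\lambda^{-2/3},\,\ell/(C_0\ln\ell)\}\ge2$. For every $L\ge\ell$, every $r\neq0$ with $|r_j|\le\ell/2$, and every window $I$ of length at least $\tau$,
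\begin{equation}
\rms_I\big[\rho_1^{(L)}(r)-\rho_1^{(\ell)}(r)\big]\le C\gamma\lambda\left(\lambda^{1/3}+\sqrt{\frac{\ln\ell}\ell}\,\right).
\label{eq:size}
\end{equation}
\end{corollary}

\begin{proof}
We may take $C_0\ge1$, so both lattices satisfy the condition in part (i). Compare each with $\rho_*$, and use $\lambda^2\tau\le\lambda/\sqrt\tau$.
\end{proof}

Thus exact results on a single lattice predict all larger lattices, even after the light cone has wrapped around it arbitrarily many times.

Two features of Eq.~(\ref{eq:main}) cannot be improved. Both can be seen for the sudden quench at $r=e$. First, some averaging over time is necessary. On any finite lattice the state recurs \cite{BL}, so at arbitrarily late times $\rho_1(e)$ returns arbitrarily close to zero, whereas $\rho_*(e)=2g^2\lambda$.

Second, the term $\lambda/\sqrt\tau$ in the distance from the plateau is sharp. The solution of the ET is $u_{\rm ET}=(1-e^{-iUt}e^{i\theta A})u_*$, so
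\begin{equation}
\rho_{\rm ET}(r)-\rho_*(r)=-2g^2\lambda\re\big[e^{-iUt}(e^{i\theta A}\delta_1)(r)\big]+O(\lambda^2).
\label{eq:sudden}
\end{equation}
Here $Ut=\theta/(v\lambda)$ and $(e^{i\theta A}\delta_1)(e)=1+O(\theta)$. Integrating over a small fixed range of $\theta$ shows that $\int_0^2|\rho_{\rm ET}(e)-\rho_*(e)|^2d\theta\ge c\lambda^2$. By Eq.~(\ref{eq:first}) with $\tau=2$, the same is true of $\rho_1$. For $2\le\tau\le\lambda^{-2/3}$ and $L\ge C_0\tau\ln\tau$ we therefore have
\begin{equation}
\frac{c\lambda}{\sqrt\tau}\le\sup_I\,\rms_I[\rho_1(e)-\rho_*(e)]\le\frac{C\gamma\lambda}{\sqrt\tau},
\label{eq:sharp}
\end{equation}
where the supremum is over all windows of length $\tau$. No later window carries more oscillation than the first, up to a constant factor and, in two dimensions, a logarithm.

The theorem also determines the number fluctuations. For the sudden quench, Eq.~(\ref{eq:energy}) reads $\av{q_0^2}=4d\lambda\rho_1(e)$. Part (iii) gives
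\begin{equation}
\big[\av{q_0^2}\big]_T=8d\,\bar n(\bar n+1)\lambda^2+O(\lambda^3)
\end{equation}
on every interval of duration $T\ge1/J_f$. The leading term is the long-time value of the approximate theories \cite{Barmettler,Queisser}, which therefore persists indefinitely.

It remains to prove Eq.~(\ref{eq:green}). In the next two subsections $G$ is the Green's function of $\mathbb Z^d$, with $\im z=\eta\le1/2$ and $|\re z|\le4d$. We show that in this range
\begin{equation}
|G(0;z)|\ge c,\qquad |G(r;z)/G(0;z)|\le C\gamma,\qquad |G^A(r,r;z)|\le C\gamma^2 .
\label{eq:infinite}
\end{equation}

\subsection{Results in one dimension}
\label{sec:1d}

Define $\xi$ by $\xi+\xi^{-1}=-z$ and $|\xi|<1$. Then
\[
G(r;z)=\frac{\xi^{|r|+1}}{1-\xi^2},\qquad |G(0;z)|=|z^2-4|^{-1/2},\qquad
G^A(r,r;z)=G(0;z)\big(1-\xi^{2|r|}\big)=\sum_{j=0}^{|r|-1}\xi^{2j+1}.
\]
Thus $c\le|G(0;z)|\le\tau^{1/2}$, $|G(r;z)/G(0;z)|\le1$ and $|G^A(r,r;z)|\le\min(|r|,2\tau^{1/2})$. This proves Eq.~(\ref{eq:infinite}).

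On the infinite chain, the method of images turns Eq.~(\ref{eq:sudden}) into
\begin{equation}
\rho_{\rm ET}(r,t)=2g^2\lambda\Big[\delta_{r,1}-\frac r\theta\,\mathcal J_r(2\theta)\cos\Big(Ut-\frac{(r-1)\pi}2\Big)\Big]+O(\lambda^2),\qquad r\ge1,
\end{equation}
where $\theta=vJ_ft$ and $\mathcal J_r$ is a Bessel function. For $r=1$, multiplying by $4\lambda$ recovers the excitation density of Ref.~\cite{Barmettler}. At unit filling, part (iii) gives $[\rho_1(1)]_T=4\lambda+O(\lambda^2)$ for every $L\ge3$ and every starting time. This time average is the quantity that Ref.~\cite{MJK} uses to display the amplitude error of its effective theory.

\subsection{Two and more dimensions}
\label{sec:2d}

On $\mathbb Z^d$,
\begin{equation}
G(r;z)=i\int_0^\infty e^{izs}\prod_{j=1}^di^{|r_j|}\mathcal J_{|r_j|}(2s)\,ds .
\label{eq:bessel}
\end{equation}
We use $|\mathcal J_n|\le1$ and two bounds that hold for $x>0$ \cite{Krasikov}:
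\[
|\mathcal J_0(x)|\le\sqrt{2/(\pi x)},\qquad
|\mathcal J_n(x)|\le\sqrt{2/\pi}\;|x^2-m^2|^{-1/4}\quad\text{for }n\ge1,\ m=\sqrt{n^2-\tfrac14}.
\]
By H\"older's inequality, $|G(r;z)|\le\sup_n\int_0^\infty e^{-\eta s}|\mathcal J_n(2s)|^d\,ds$.

For $d\ge3$ this is at most $C$, because $\int_0^\infty|x^2-m^2|^{-3/4}dx=Cm^{-1/2}$ and $|\mathcal J_0|^3$ is integrable. For $d=2$, the integral of $|x^2-m^2|^{-1/2}$ over $[0,2m]$ is a constant, and for $x\ge2m$ the integrand is at most $C/x$. With the bound on $\mathcal J_0$, this gives $|G(r;z)|\le C\ln\tau$. In both cases $|G(r;z)|\le C\gamma$ for all $r$, including $r=0$. By Eq.~(\ref{eq:GA}), it is now enough to show that $|G(0;z)|\ge c$.

Write $G(0;z)=\int\varrho_d(E)(E-z)^{-1}dE$. The density of states $\varrho_d$ is the $d$-fold convolution of $\varrho_1(E)=1/(\pi\sqrt{4-E^2})$, and is supported on $[-2d,2d]$. Suppose first that $2d\le|\re z|\le4d$. Then $\re(E-z)^{-1}$ has one sign throughout the band, and its modulus is at least $c$ on the half of the band farther from $z$. Hence $|\re G(0;z)|\ge c$.

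Now let $|\re z|\le2d$. For $0\le E<4$,
\[
\varrho_2(E)\ge\frac1{4\pi^2}\int_{E-2}^2\frac{dx}{\sqrt{(2-x)(x-E+2)}}=\frac1{4\pi},
\]
and $\varrho_2$ is even. For $d=2$ this gives $\im G(0;z)\ge c$.

For $d\ge3$, Eq.~(\ref{eq:bessel}) shows that $G(0;z)$ extends continuously to $\im z\ge0$. It has no zero in the rectangle $|\re z|\le2d$, $0\le\im z\le1/2$. Off the real axis its imaginary part is positive. Inside the band its imaginary part is $\pi\varrho_d$, which is positive as a convolution of positive densities. At the band edges its real part is nonzero, by the first case and continuity. Compactness gives $|G(0;z)|\ge c$, which completes the proof of Eq.~(\ref{eq:infinite}).

For $\tau=\lambda^{-2/3}$, the error in Eq.~(\ref{eq:main}) is therefore $O[\lambda^{4/3}\ln(1/\lambda)]$ in two dimensions and $O(\lambda^{4/3})$ in three or more. Both bounds are uniform in the displacement.

\section{Discussion and Conclusions}
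\label{sec:disc}

We have shown that at strong coupling the single-particle density matrix after a Mott quench can be predicted with an error that grows with neither time nor system size. The prediction can come from the pair equation~(\ref{eq:ET}) or, through Eq.~(\ref{eq:size}), from exact results on one finite lattice. In this regime, the extrapolation by a factor of about two in length found in Ref.~\cite{MJK} extends to any larger length, to any dimension, and to unlimited times.

The result also proves relaxation in an interacting model, to leading order in $\lambda$. For a sudden quench, Eq.~(\ref{eq:sharp}) shows that the nearest-neighbour correlation reaches a relative accuracy $\epsilon\gtrsim\lambda^{1/3}$ on windows of about $\epsilon^{-2}$ hopping times, up to logarithms in two dimensions. It then keeps that accuracy on every later window. We did not need to decide whether the system thermalizes. By Eq.~(\ref{eq:rhophi}), the momentum distributions of the defects enter $\rho_1$ only at order $\lambda^2$.

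There are three limitations. First, we have not computed $\lambda_0$ or the other constants, so the theorem does not certify results at $J_f/U=0.15$, where Ref.~\cite{MJK} reports numerical improvements. Second, at late times it shows that oscillations are small in mean square, but it does not follow their phase from $t=0$. Third, we do not know whether the exponent $4/3$ is optimal for windows much longer than $\lambda^{-2/3}$.

The argument needs a translation-invariant state with few defects, an observable whose leading term is a pair amplitude, and a pair that disperses. The transverse field Ising model in a strong field appears to share these features, although we have not carried out the proof there. Equations~(\ref{eq:main}) and (\ref{eq:avg}) also provide strong coupling checks on learned or variational dynamics at sizes and times for which no exact data exist.

\appendix

\section{Effect of finite lattice size on the Green's function}
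\label{app:finite}

Here we deduce Eq.~(\ref{eq:green}) from Eq.~(\ref{eq:infinite}). We write $G_L$ for the Green's function of the periodic lattice and $G$ for that of $\mathbb Z^d$, with $\im z=\eta=1/\tau\le1/2$.

Suppose first that $|\re z|\ge4d$. The spectrum of $A_0$ lies in $[-2d,2d]$, so $|G_L(r;z)|\le2/|\re z|$ and $|\re G_L(0;z)|\ge1/(3|\re z|)$. Hence $|G_L(r;z)/G_L(0;z)|\le6$ and $|G^A_L(r,r;z)|\le C$.

Now let $|\re z|\le4d$. In the Fourier integral for $G(x;z)$, shift the momentum conjugate to the largest component of $x$ by $\pm i\eta/5$. The imaginary part of the dispersion is then at most $2\sinh(\eta/5)\le\eta/2$ in modulus, so
\[
|G(x;z)|\le2\tau\,e^{-\max_j|x_j|/(5\tau)} .
\]
We have $G_L(r;z)=\sum_{m\in\mathbb Z^d}G(r+mL;z)$. For $|r_j|\le L/2$ and $L\ge\tau$, this gives
\[
|G_L(r;z)-G(r;z)|\le C\tau\,e^{-L/(10\tau)} .
\]
Let $c$ be the constant in Eq.~(\ref{eq:infinite}). We choose $C_0$ so large that the right side is at most $c/2$ whenever $\tau\ge2$ and $L\ge C_0\tau\ln\tau$.

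Let $(\zeta_0,\zeta_r)$ be any point on the segment from $(G(0;z),G(r;z))$ to $(G_L(0;z),G_L(r;z))$. Then $|\zeta_0|\ge|G(0;z)|/2$, and
\[
|\zeta_r/\zeta_0|\le2\,|G(r;z)/G(0;z)|+1\le C\gamma .
\]
This bounds $M$. Along the same segment, the partial derivatives of $\zeta_0-\zeta_r^2/\zeta_0$ are bounded by $C\gamma^2$. Therefore $|G_L^A(r,r;z)-G^A(r,r;z)|\le C\gamma^2$, and so $\Gamma\le C\gamma^2$. This proves Eq.~(\ref{eq:green}).

\end{document}
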